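# Lifting Solutions of the Dispersionless Coupled Modified KP Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Takebe and Teo that every solution of the dispersionless coupled modified KP hierarchy lifts to the hierarchy with a small parameter $\hbar$, and we classify all lifts. The lifts exist on the whole domain of the variables $x$ and $s$, and their $\tau$ functions have $\hbar$-expansions. Contrary to an earlier assertion, the polynomial $\mathcal P$ of a quasi-classical limit can have arbitrary initial value. We also give a necessary and sufficient condition for the existence of a lift with a genus expansion. The obstruction is absent for the modified KP hierarchy and is caused by the coupling.

*Key words:* cmKP hierarchy; dcmKP hierarchy; quasi-classical limit; genus expansion

*Mathematics Subject Classification:* 37K10

## 1 Introduction

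Dispersionless hierarchies are the leading terms of integrable hierarchies with a small parameter $\hbar$. For the KP and Toda hierarchies every dispersionless solution is the leading term of a full solution, called a *lift* [7, Corollaries 1.7.6 and 2.7.6]. Takasaki and Takebe [8, 9] later constructed such lifts recursively, together with the expansions of their wave functions and $\tau$ functions. Natanzon and Zabrodin [6] described all formal solutions of the $\hbar$-dependent KP hierarchy by Cauchy data. They also showed that data even in $\hbar$ give a free energy even in $\hbar$, that is, a *genus expansion*.

The coupled modified KP (cmKP) hierarchy of Takebe and Teo [11] contains, besides the Lax operator $L$, a differential operator $P$ of order $N$ which carries $L(s)$ to $L(s+\hbar)$. Its dispersionless limit (the dcmKP hierarchy) goes back to [12]. The method of [7] does not apply directly, because a lift of the dressing operator need not keep $P$ differential. In [11, §3.8] the existence of lifts is left as a conjecture. It is also asserted there that the symbol $\mathcal P$ of $P$ must be a multiple of $k^N$, and a proof not using lifts is requested. We know of no later treatment of these questions.

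We obtain the following results for all $N$.

1. The conjecture holds, with no assumption on the roots of $\mathcal P$, and the lifts form an explicit affine space (Theorem 3.1). Convergent solutions have lifts whose terms converge on a common domain (Proposition 3.2). Smooth solutions are limits of exact solutions on the lattice $\hbar\mathbb Z$ (Proposition 3.3).
2. The assertion on the form of $\mathcal P$ is false for $N\ge2$. Proposition 3.5 gives the correct statement.
3. A lift with a genus expansion exists if and only if the coefficient of $k$ in $\mathcal P$ divides its own $x$-derivative (Theorem 3.7). For the modified KP (mKP) hierarchy of [10] such a lift always exists.

Instead of lifting the dressing operator, we prescribe $P(s)$ at the initial time and solve for $L(s)$. This choice of free variables is due to Dickey [5] for the mKP hierarchy with $N=1$ and $\hbar=1$. The resulting difference equation turns out to be triangular and regular in $\hbar$.

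Solutions are formal power series in the higher times $t_2,t_3,\dots$, except in Proposition 3.2. For solutions which are smooth but not analytic in these times, our results concern only the Taylor series.

Section 2 solves the Cauchy problem and constructs the wave function and the $\tau$ functions. Section 3 treats the lifts. Convergence is proved in Appendix A.

## 2 The cmKP hierarchy with a small parameter

### 2.1 Definitions

Let $R$ be one of the rings
$$\mathbb C[[x,s]],\qquad C^\infty(I\times J),\qquad \mathcal O(I\times J).$$
Here $I$ and $J$ contain $0$. They are open intervals in the second case and simply connected domains in the third. In each ring we can integrate in $x$ and in $s$, and units have logarithms. We identify $t_1$ with $x$ and put
$$t'=(t_2,t_3,\dots),\qquad \partial_n=\partial/\partial t_n,\qquad \mathcal A=R[[t']],\qquad \mathcal A_\hbar=\mathcal A[[\hbar]].$$

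Microdifferential operators regular in $\hbar$ are series $a=\sum_{m\le M}a_mk^m$ with $a_m\in\mathcal A_\hbar$ and $k=\hbar\partial_x$. Their product is
$$ab=\sum_{m\ge0}\frac{\hbar^m}{m!}\,\partial_k^ma\cdot\partial_x^mb,\tag{2.1}$$
where the dot denotes the commutative product. We write $a_{>0}$, $a_{\le0}$, etc. for the truncations in $k$, and $\sigma(a)$ for the *symbol* $a|_{\hbar=0}$. The operator $\hbar^{-1}[a,b]$ is regular and has order at most $\operatorname{ord}a+\operatorname{ord}b-1$. Its symbol is the Poisson bracket $\{\sigma(a),\sigma(b)\}$, where $\{f,g\}=f_kg_x-f_xg_k$.

Put $a^\pm=e^{\pm\hbar\partial_s}(a)$ and $\Delta a=(a^+-a)/\hbar$.

**Lemma 2.1.** *For $f\in\mathcal A_\hbar$ the equation $\Delta g=f$ has a unique solution $g\in\mathcal A_\hbar$ with prescribed value at $s=0$.*

*Proof.* We have $\Delta=E\partial_s$, where $E=\sum_{m\ge0}(\hbar\partial_s)^m/(m+1)!$ is invertible. So the equation reads $\partial_sg=E^{-1}f$. ∎

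A *regular solution of the cmKP hierarchy* is a pair
$$L=\sum_{n\ge0}u_nk^{1-n},\qquad P=\sum_{j=0}^{N-1}p_jk^{N-j},\tag{2.2}$$
with coefficients in $\mathcal A_\hbar$, $u_0=1$ and $p_0$ a unit, such that
$$\hbar\partial_nL=[B_n,L],\qquad L^+P=PL,\qquad \hbar\partial_nP=B_n^+P-PB_n,\tag{2.3}$$
where $B_n=(L^n)_{>0}$. The equations with $n=1$ hold identically.

The *mKP hierarchy* is the system (2.3) for a pair $(K,Q)$. Here $K=k+O(k^{-1})$, $Q$ is a monic differential operator of order $N$, and $B_n$ is replaced by $(K^n)_{\ge0}$.

The *dcmKP hierarchy* is the system
$$\partial_n\mathcal L=\{\mathcal B_n,\mathcal L\},\qquad \partial_s\mathcal L=\{\log\mathcal P,\mathcal L\},\qquad \partial_n\log\mathcal P=\partial_s\mathcal B_n-\{\log\mathcal P,\mathcal B_n\},\tag{2.4}$$
where $\mathcal B_n=(\mathcal L^n)_{>0}$. The commutative series $\mathcal L$, $\mathcal P$ have the form (2.2), with coefficients $\bar u_n,\bar p_j\in\mathcal A$. The dispersionless mKP hierarchy is defined analogously.

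The symbol of a regular solution of (2.3) solves (2.4). A *lift* of $(\mathcal L,\mathcal P)$ is a regular solution with this symbol.

### 2.2 Cauchy problem

The *Cauchy data* of a solution are
$$L^\circ=L|_{s=0,\,t'=0},\qquad P^\circ=P|_{t'=0}.$$
Note that $P^\circ$ still depends on $s$.

**Theorem 2.2.** *Let $L^\circ$, $P^\circ$ be any operators of the form (2.2) with coefficients in $R[[\hbar]]$, where $L^\circ$ is independent of $s$. They are the Cauchy data of exactly one regular solution of the cmKP hierarchy. The same holds for the mKP hierarchy and for the two dispersionless hierarchies.*

*Proof.* *Step 1: the variable $s$.* At $t'=0$ the second equation of (2.3) is equivalent to
$$\Delta L=\hbar^{-1}[P^\circ,L]\,(P^\circ)^{-1}.\tag{2.5}$$
The right hand side is linear in $L$, and the term $u_nk^{1-n}$ contributes to it only in orders $\le-n$. Hence (2.5) is a system
$$\Delta u_n=G_n\quad(n\ge1),\qquad G_1=-\partial_x\log p_0,\tag{2.6}$$
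where $G_n$ is a polynomial in $\hbar$, $p_0^{-1}$ and the $x$-derivatives (of order $\ge0$) of the $p_j$ and of $u_1,\dots,u_{n-1}$. By Lemma 2.1 it has a unique solution with $L|_{s=0}=L^\circ$.

*Step 2: the variables $t'$.* For the moment let $P$ be any microdifferential operator of order $\le N$. Put $B_n^c=B_n-L^n=-(L^n)_{\le0}$ and consider the equations
$$\partial_nL=\hbar^{-1}[B_n^c,L],\qquad \partial_nP=(\Delta B_n^c)P+\hbar^{-1}[B_n^c,P].\tag{2.7}$$
The right hand sides are regular in $\hbar$ and have orders $\le0$ and $\le N$. So they define derivations $D_n$, commuting with $\partial_x$ and $\partial_s$, on power series in $\hbar$ whose coefficients are differential polynomials in the coefficients of $L$ and $P$.

From $\hbar D_mL^n=[B_m^c,L^n]$ we get
$$\hbar D_mB_n^c=[B_m^c,B_n^c]-[B_m^c,B_n]_{\le0}.$$
The part of order $\le0$ of $[L^m,L^n]=0$ gives
$$([B_m^c,B_n]+[B_m,B_n^c])_{\le0}=[B_m^c,B_n^c].$$
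Together these yield the zero-curvature equation $\hbar D_mB_n^c-\hbar D_nB_m^c=[B_m^c,B_n^c]$. Therefore $[D_m,D_n]$ annihilates $L$ and $P$, and the $D_n$ commute.

Apply $\exp(\sum_{n\ge2}t_nD_n)$ to $(L,P)$ and substitute the operators of Step 1. This gives the unique solution of (2.7) with those initial values.

*Step 3: the constraints.* By (2.7), $Y=L^+P-PL$ satisfies
$$\hbar\partial_nY=(B_n^c)^+Y-YB_n^c.$$
Since $Y$ vanishes at $t'=0$, induction on the degree in $t'$ gives $Y=0$. Thus $(L^n)^+P=PL^n$, and (2.7) becomes the first and third equations of (2.3).

Operators with only positive powers of $k$ are closed under multiplication. Hence $Z=P_{\le0}$ satisfies
$$\hbar\partial_nZ=(B_n^+Z-ZB_n)_{\le0},$$
and the same induction gives $Z=0$. Finally $p_0$ is a unit, since it is one at $t'=0$. This proves existence. Uniqueness follows because every solution satisfies (2.6) and (2.7).

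For the mKP hierarchy replace the truncations $>0$, $\le0$ by $\ge0$, $<0$. Then $B_n^c$ has negative order, so (2.6) and (2.7) preserve $u_1=0$ and $p_0=1$. In the dispersionless cases the symbols of (2.6) and (2.7) give uniqueness, and the symbol of a regular solution gives existence. ∎

### 2.3 Wave function, dressing operator

A *phase* is an expression
$$S=\xi+Ns\log\lambda+\Phi+\hat S,\qquad \xi=\sum_{n\ge1}t_n\lambda^n,\quad \Phi\in\mathcal A_\hbar,\quad \hat S\in\lambda^{-1}\mathcal A_\hbar[[\lambda^{-1}]].$$
Consider the formal products $fe^{S/\hbar}$ with $f\in\mathcal A_\hbar((\lambda^{-1}))$. The derivative $\hbar\partial_n$ acts on $f$ as $\hbar\partial_n+\partial_nS$, and the shift acts by $f\mapsto f^+e^{\Delta S}$. In particular $k$ acts as $S_x+\hbar\partial_x$, which is invertible. So all regular operators act.

Define $a\langle S\rangle$ by $ae^{S/\hbar}=a\langle S\rangle e^{S/\hbar}$. This series depends on $S$ only through $S_x$. Modulo $\hbar$ it is $\sigma(a)$ evaluated at $k=S_x$.

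**Proposition 2.3.** *For every regular solution there is a phase $S$ such that $w=e^{S/\hbar}$ satisfies*
$$Lw=\lambda w,\qquad \hbar\partial_nw=B_nw,\qquad w^+=Pw.\tag{2.8}$$
*The coefficients of $\hat S$ are unique up to constants in $\mathbb C[[\hbar]]$, and*
$$\partial_x\Phi=-u_1,\qquad \partial_n\Phi=-(L^n)_0,\qquad e^{\Delta\Phi}=p_0.\tag{2.9}$$
*For the mKP hierarchy, (2.8) and the uniqueness statement hold with $\Phi=0$.*

*Proof.* Write $S_x=\lambda+\sum_{m\ge0}\chi_m\lambda^{-m}$. The coefficient of $\lambda^{-m}$ in $L\langle S\rangle$ is $\chi_m$ plus terms involving only the $u_n$ and $\chi_0,\dots,\chi_{m-1}$. So $L\langle S\rangle=\lambda$ determines $S_x$, and $\chi_0=-u_1$. Choose a phase $\tilde S$ with this $x$-derivative and put $\tilde w=e^{\tilde S/\hbar}$.

Suppose that $f\tilde w$ is another eigenfunction of $L$ with eigenvalue $\lambda$. By (2.1),
$$0=[L,f]\tilde w=\hbar\,(f_x+\text{terms of lower degree in }\lambda\text{ than }f_x)\,\tilde w.$$
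Hence $f_x=0$.

By (2.3) and the zero-curvature equations, the operators $\hbar\partial_n-B_n$ and $\Gamma:v\mapsto(Pv)^-$ commute with each other and with $L$. Therefore
$$(\hbar\partial_n-B_n)\tilde w=c_n\tilde w,\qquad \Gamma\tilde w=c\tilde w,$$
with $c_n$ and $c$ independent of $x$. Both lie in $\mathcal A_\hbar[[\lambda^{-1}]]$, and $c$ is a unit. Commutativity gives
$$\partial_mc_n=\partial_nc_m,\qquad \hbar\partial_n\log c=c_n^--c_n.$$
These are the compatibility conditions of the system
$$\partial_ng=c_n,\qquad \partial_sg=-E^{-1}(\log c)^+.$$
Its solution $g$ is independent of $x$ because $c_1=0$, and it satisfies $g^--g=\hbar\log c$. Thus $S=\tilde S-g$ solves (2.8).

Equations (2.8) determine $S_x$, $\partial_nS=B_n\langle S\rangle$ and $e^{\Delta S}=P\langle S\rangle$. This gives the uniqueness statement and (2.9). In the mKP case $\chi_0=0$, and $c_n$ and $\log c$ are $O(\lambda^{-1})$, so we can take $\Phi=0$. ∎

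Modulo $\hbar$, equations (2.8) define the $S$ function of [11, §3.4], with $\lambda=\mathcal L$. We write
$$\sigma(\Phi)=\phi_0,\qquad \sigma(\hat S)=-\sum_{n\ge1}\bar v_n\lambda^{-n}/n.$$

**Remark 2.4.** The dressing operator has the form $\exp(X/\hbar)k^{Ns/\hbar}$ required in [11], with $X=\sum_{m\ge0}X_mk^{-m}$ and $X_m\in\mathcal A_\hbar$. This follows from the exponential calculus of [1] and [8, §3].

Indeed, we have $e^{rX/\hbar}e^{S(0)/\hbar}=e^{S(r)/\hbar}$, where $S(0)=\xi+Ns\log\lambda$ and $\partial_rS(r)=X\langle S(r)\rangle$. Solving recursively, the coefficient of $\lambda^{-m}$ in $S(1)-S(0)$ is $X_m$ plus a polynomial in $\hbar$ and the $x$-derivatives of $X_0,\dots,X_{m-1}$. This triangular relation can be inverted. So $X$ is as regular in $s$ as the Cauchy data.

### 2.4 $\tau$ function

By (2.9), the gauge transformation of [11, §2.2] takes the form
$$K=e^{-\Phi/\hbar}Le^{\Phi/\hbar}=\sum_nu_n(k-u_1)^{1-n},\qquad Q=e^{-\Phi^+/\hbar}Pe^{\Phi/\hbar}=\sum_j\frac{p_j}{p_0}(k-u_1)^{N-j}.\tag{2.10}$$
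It takes $\hbar\partial_n-B_n$ to $\hbar\partial_n-(K^n)_{\ge0}$. Hence $(K,Q)$ is a regular solution of the mKP hierarchy, with phase $S-\Phi$.

Define $V=1+O(k^{-1})$, with coefficients in $\mathcal A_\hbar[\hbar^{-1}]$, by $Ve^{\xi/\hbar}=e^{(\xi+\hat S)/\hbar}$. Then
$$KV=Vk,\qquad QV=V^+k^N,\qquad \hbar\partial_nV=-(K^n)_{<0}V.\tag{2.11}$$
For fixed $s$, this is a KP dressing operator in the times $t/\hbar$.

We use the existence theorem for the KP $\tau$ function [4, §1.6] in the following form. Define $v_n$ by
$$\sum_{n\ge1}v_n\lambda^{-n-1}=\Big(\partial_\lambda-\hbar\sum_{j\ge1}\lambda^{-j-1}\partial_j\Big)\hat S.\tag{2.12}$$
Then $\sum v_n\,dt_n$ is closed, and any primitive $F$ satisfies
$$\begin{aligned}Ve^{\xi/\hbar}&=e^{(F(t-\hbar[\lambda^{-1}])-F(t))/\hbar^2}\,e^{\xi/\hbar},\\ (V^*)^{-1}e^{-\xi/\hbar}&=e^{(F(t+\hbar[\lambda^{-1}])-F(t))/\hbar^2}\,e^{-\xi/\hbar}.\end{aligned}\tag{2.13}$$
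Here $[\lambda^{-1}]=(\lambda^{-n}/n)_{n\ge1}$ and $*$ is the formal adjoint. These identities hold for each of our rings $R$, since they can be checked on Taylor series at each point.

By (2.12), $v_n\in\mathcal A_\hbar$ and $\sigma(v_n)=\bar v_n$. This gives the following, as in [8, §4] for the KP hierarchy.

**Proposition 2.5.** *Every regular solution of the cmKP hierarchy has $\tau$ functions*
$$\tau_0=e^{F/\hbar^2},\qquad \tau_1=e^{F/\hbar^2-\Phi/\hbar},\qquad F=\sum_{j\ge0}\hbar^jF_j\in\mathcal A_\hbar,$$
*such that*
$$w=\frac{\tau_0(t-\hbar[\lambda^{-1}])}{\tau_1(t)}\,\lambda^{Ns/\hbar}e^{\xi/\hbar},\qquad \partial_nF_0=\bar v_n.$$

We call $F$ a *free energy* of $(L,P)$ and of $(K,Q)$. It is determined exactly up to adding
$$\gamma_0(\hbar,s)+\sum_{n\ge1}\gamma_nt_n,\qquad \gamma_n\in\mathbb C[[\hbar]].\tag{2.14}$$

## 3 Lifts of solutions of the dcmKP hierarchy

### 3.1 Existence and classification

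**Theorem 3.1.** *Every solution $(\mathcal L,\mathcal P)$ of the dcmKP hierarchy has a lift. Its lifts correspond bijectively to the Cauchy data*
$$L^\circ=\mathcal L^\circ+\sum_{j\ge1}\hbar^j\sum_{n\ge1}u_{n,j}(x)k^{1-n},\qquad P^\circ=\mathcal P^\circ+\sum_{j\ge1}\hbar^j\sum_{i=0}^{N-1}p_{i,j}(x,s)k^{N-i},$$
*with arbitrary $u_{n,j}$ and $p_{i,j}$ in $R$. For each lift, any given dispersionless $\tau$ function of $(\mathcal L,\mathcal P)$ equals $e^{F_0}$ for a suitable free energy $F$.*

*Proof.* By Theorem 2.2 such data define a unique regular solution. Its symbol solves (2.4) with Cauchy data $(\mathcal L^\circ,\mathcal P^\circ)$. By dispersionless uniqueness, the symbol is $(\mathcal L,\mathcal P)$. Conversely, the data of any lift have this form.

The dispersionless $\tau$ function is defined by $\partial_n\log\tau=\bar v_n$ [11, §3.5]. The last claim therefore follows from Proposition 2.5 and (2.14). ∎

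We call the lift with $u_{n,j}=p_{i,j}=0$ the *normal lift*.

**Proposition 3.2.** *Suppose that the coefficients of $\mathcal P^\circ$ are holomorphic near $(x,s)=(0,0)$, and that $\mathcal L^\circ-k$ is holomorphic near $(x,k^{-1})=(0,0)$. Then there are $\delta,\rho>0$ such that the coefficient of every power of $\hbar$ in the normal lift converges absolutely for*
$$|x|,|s|\le\delta,\qquad |t_n|\le\delta^n\ \ (n\ge2),\qquad |k|\ge\rho.$$

The proof is given in Appendix A.

### 3.2 Lifts on the lattice

In [11] the variable $s$ runs over $\hbar\mathbb Z$. We show that the normal lift is the asymptotic expansion of exact solutions of this kind. Let $R=C^\infty(I\times J)$. For a number $h>0$, consider (2.3) with $\hbar=h$, $s\in h\mathbb Z\cap J$ and $a^+(s)=a(s+h)$. The operator $P(s)$ is defined when $s+h\in J$.

**Proposition 3.3.** *For each $h>0$ this system has a unique solution $(L_h,P_h)$, formal in $t'$, whose Cauchy data are $(\mathcal L^\circ,\mathcal P^\circ)$ with $k=h\partial_x$.*

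*Let $f_h(x,s)$ be the coefficient of a monomial in $t'$ and $k$ in $L_h$ or $P_h$. Let $f=\sum\hbar^jf_j$ be the corresponding coefficient of the normal lift. Then for all $M$ and $\alpha$,*
$$\partial_x^\alpha\Big(f_h-\sum_{j<M}h^jf_j\Big)=O(h^M)\qquad(h\to0),\tag{3.1}$$
*uniformly on the lattice points of compact subsets of $I\times J$.*

*Proof.* At $t'=0$ the equation $L_h^+=P_hL_hP_h^{-1}$ determines $L_h$ for positive and negative $s$. Steps 2 and 3 of the proof of Theorem 2.2 apply with the true shift. This gives existence and uniqueness.

Write $f_h\sim f$ for (3.1). This relation is preserved by sums, products and $\partial_x$. By Taylor's formula it is preserved by the shift. It is also preserved by division by $h$ when $\hbar$ divides $f$.

It is preserved by summation as well. Suppose that $\Delta g_h=f_h\sim f=\Delta g$, and that $g_h$ and $g$ have the same value at $s=0$, independent of the parameter. Taylor's formula gives
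$$\Delta\Big(g_h-\sum_{j<M}h^jg_j\Big)=O(h^M),$$
together with all $x$-derivatives. Summing $O(1/h)$ increments of size $O(h^{M+1})$, we obtain $g_h\sim g$.

Induction on $n$ in (2.6) now proves (3.1) at $t'=0$. By (2.7), every other Taylor coefficient in $t'$ is a power of $h^{-1}$ times a polynomial in $h$ and the $x$-derivatives of the coefficients of $L_h$, $L_h^+$, $P_h$ at $t'=0$. The same expression gives the formal coefficient. So (3.1) holds in general. ∎

### 3.3 The form of $\mathcal P$

By Theorems 2.2 and 3.1, every polynomial $\mathcal P^\circ$ of the form (2.2) occurs in a quasi-classical limit. This contradicts the proposition of [11, §3.8], which claims that $\mathcal P=\bar p_0k^N$.

**Example 3.4.** (i) The constant pair $L=k$, $P=k^2-k$ solves (2.3) for every $\hbar$, and its limit has $\mathcal P=k^2-k$.

The argument in [11] factors $P$ into operators of the form $\tilde p\,k$ and multiplies their symbols. Here the factorization is
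$$k^2-k=(e^{x/\hbar}k)(e^{-x/\hbar}k).$$
The factors are not regular in $\hbar$, and this is where the argument fails.

(ii) Let $L^\circ=k$ and $P^\circ=k^2-xk$. Since $P^\circ k=k(P^\circ+\hbar)$, the solution of (2.5) and its symbol are
$$L|_{t'=0}=k\big(1+\hbar(P^\circ)^{-1}\big)^{s/\hbar},\qquad \mathcal L|_{t'=0}=k\exp\frac{s}{k^2-xk}.$$
The two roots of $\mathcal P^\circ$ collide at $x=0$, and the lift is nevertheless regular there.

The special form of $\mathcal P$ is characterized as follows.

**Proposition 3.5.** *For a solution of the dcmKP hierarchy the following are equivalent.*

(a) *$\mathcal P=\bar p_0k^N$.*

(b) *$\mathcal P=\bar p_0k^N$ at $t'=0$.*

(c) *Some lift has $P(s)=\tilde P(s+\frac{N-1}{N}\hbar)\cdots\tilde P(s+\frac1N\hbar)\tilde P(s)$, where $(L,\tilde P)$ is a regular solution with $\tilde P$ of order one and with shift $\hbar/N$.*

(d) *$\partial_s\bar v_n=-N\partial_n\phi_0$ for $n=1,\dots,N-1$.*

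*Proof.* Clearly (a) implies (b). Assume (b). Apply Theorem 2.2 with order one, in the variable $Ns$, to the data $\mathcal L^\circ$ and $\bar p_0^{1/N}k$. The product in (c) then solves (2.3), and its Cauchy data have symbol $(\mathcal L^\circ,\mathcal P^\circ)$. So it is a lift. Taking symbols shows that (c) implies (a).

It remains to compare (a) and (d). The symbol of the last equation of (2.8) gives
$$\log\mathcal P=N\log\mathcal L+\partial_s\phi_0-\sum_{n\ge1}\frac{\partial_s\bar v_n}{n}\mathcal L^{-n}.$$
Hence $\partial_s\bar v_n$ is the coefficient of $k^{-1}$ in $\mathcal L^n\mathcal P_k/\mathcal P$. Write $\mathcal P_k/\mathcal P=N/k+\sum_{m\ge1}\pi_mk^{-m-1}$, so that $\pi_m$ is the $m$-th power sum of the roots of $\mathcal P$. By (2.9),
$$\partial_s\bar v_n+N\partial_n\phi_0=\pi_n+\sum_{m=1}^{n-1}(\mathcal L^n)_m\pi_m,$$
where $(\cdot)_m$ is the coefficient of $k^m$. Thus (d) means $\pi_1=\dots=\pi_{N-1}=0$. By Newton's identities this is (a). ∎

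### 3.4 Genus expansion

A regular solution *has a genus expansion* if it has a free energy even in $\hbar$. Equivalently, $\log\tau_0=\sum_{g\ge0}\hbar^{2g-2}F_{2g}$.

Let $\dagger$ be the anti-involution which fixes $k$ and the elements of $\mathcal A$ and sends $\hbar$ to $-\hbar$. It is the formal adjoint followed by $\hbar\mapsto-\hbar$. It preserves symbols and the truncations $\ge0$ and $<0$, and it satisfies $(a^+)^\dagger=(a^\dagger)^-$. A similar symmetry is used for matrix differential systems in [2, §3.6].

**Lemma 3.6.** *Let $(K,Q)$ be a regular solution of the mKP hierarchy with free energy $F(\hbar)$.*

(i) *The pair $(K^\dagger,(Q^\dagger)^+)$ is a regular solution with free energy $F(-\hbar)$.*

(ii) *If $(K^\circ)^\dagger=K^\circ$ and $((Q^\circ)^\dagger)^+=Q^\circ$, then $(K,Q)$ has a genus expansion.*

(iii) *If $F_1=0$, then $(Q^\dagger)^+\equiv Q \pmod{\hbar^2}$.*

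*Proof.* (i) Put $\tilde V=(V^\dagger)^{-1}$. Applying $\dagger$ to (2.11) gives
$$K^\dagger\tilde V=\tilde Vk,\qquad (Q^\dagger)^+\tilde V=\tilde V^+k^N,\qquad \hbar\partial_n\tilde V=-((K^\dagger)^n)_{<0}\tilde V.$$
So the new pair is a solution with dressing operator $\tilde V$. Replacing $\hbar$ by $-\hbar$ in the second line of (2.13) gives the first line for $\tilde V$ and $F(-\hbar)$.

(ii) By Theorem 2.2 the two solutions coincide. So $F(\hbar)-F(-\hbar)$ has the form (2.14), and the even part of $F$ is again a free energy.

(iii) We have $F(\hbar)\equiv F(-\hbar)\pmod{\hbar^2}$. Since $\hat S=\hbar^{-1}(F(t-\hbar[\lambda^{-1}])-F(t))$, the phases of the two solutions agree modulo $\hbar^2$. The equation $Q\langle S\rangle=e^{\Delta S}$ determines the coefficients of $Q$ successively from the phase, without division by $\hbar$. The claim follows. ∎

**Theorem 3.7.** *For a solution of the dcmKP hierarchy the following are equivalent.*

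(a) *Some lift has a genus expansion.*

(b) *Some lift has a free energy with $F_1=0$.*

(c) *$\partial_x\bar p_{N-1}\in\bar p_{N-1}\mathcal A$.*

(d) *At $t'=0$ we have $\partial_x\bar p_{N-1}\in\bar p_{N-1}R$.*

*Every solution of the dispersionless mKP hierarchy has a lift with a genus expansion.*

*Proof.* The implications (a)⇒(b) and (c)⇒(d) are immediate. Put $\psi=\bar u_1$ and $q=\bar p_{N-1}/\bar p_0$. Since $\bar p_0$ is a unit, we may replace $\bar p_{N-1}$ by $q$ in (c) and (d).

(b)⇒(c). By (2.10), $Q=G(k-u_1)$ for a differential operator $G$ with $\sigma(G)|_{k=\psi}=q$. Write $u_1=\psi+\hbar\psi_1+O(\hbar^2)$ and $b=2\psi_1-\partial_s\psi$. Then
$$(u_1^\dagger)^+=u_1-\hbar b+O(\hbar^2),\qquad (G^\dagger)^+=G+\hbar Z,$$
where $Z$ is a regular differential operator. Since $(Q^\dagger)^+=(k-(u_1^\dagger)^+)(G^\dagger)^+$, Lemma 3.6 (iii) gives
$$0=\sigma\big(\hbar^{-1}((Q^\dagger)^+-Q)\big)=\{k-\psi,\sigma(G)\}+b\,\sigma(G)+(k-\psi)\sigma(Z).$$
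This is a polynomial identity in $k$. The bracket equals $(\partial_x+\psi_x\partial_k)\sigma(G)$. Setting $k=\psi$, we obtain $\partial_xq+bq=0$.

(d)⇒(a). We construct suitable Cauchy data, so all quantities are taken at $t'=0$. Let $\partial_xq=aq$ with $a\in R$. As polynomials in $k$,
$$\bar p_0^{-1}\mathcal P(k-\psi)=(k-\psi)^2\mathcal R+q\,(k-\psi),$$
where $\mathcal R$ is monic of degree $N-2$, or $\mathcal R=0$ if $N=1$. Regard $\mathcal R$ as an operator and put
$$d=k-\psi+\tfrac{\hbar}{2}a,\qquad \tilde Q=\tfrac12\,d^\dagger(\mathcal R+\mathcal R^\dagger)\,d+q\,d.$$
The first term of $\tilde Q$ is fixed by $\dagger$. So is the second, because
$$(qd)^\dagger=d^\dagger q=qd^\dagger+\hbar\partial_xq=q(d^\dagger+\hbar a)=qd.$$
Hence $Q^\circ=e^{\hbar\partial_s/2}(\tilde Q)$ satisfies $((Q^\circ)^\dagger)^+=Q^\circ$. It is monic of order $N$, and it is divisible on the right by $k-u$, where $u=e^{\hbar\partial_s/2}(\psi-\hbar a/2)$.

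Let $\mathcal K$ be the series $\mathcal L(k-\psi)$ at $s=0$, and put $K^\circ=(\mathcal K+\mathcal K^\dagger)/2$. Choose $\Phi^\circ\in R[[\hbar]]$ with $\partial_x\Phi^\circ=-u$ and $\sigma(\Phi^\circ)=\phi_0$. This is possible because $\partial_x\phi_0=-\psi$. Define
$$L^\circ=\big(e^{\Phi^\circ/\hbar}K^\circ e^{-\Phi^\circ/\hbar}\big)\big|_{s=0},\qquad P^\circ=e^{\Delta\Phi^\circ}\,e^{\Phi^\circ/\hbar}Q^\circ e^{-\Phi^\circ/\hbar}.$$
The conjugation replaces $k$ by $k+u$. So $P^\circ$ is regular and divisible on the right by $k$, and it has the form (2.2). Since $e^{\partial_s\phi_0}=\bar p_0$, the symbol of these data is $(\mathcal L^\circ,\mathcal P^\circ)$. By Theorem 3.1 they define a lift.

For this lift, (2.6) gives $\Delta u_1=-\partial_x\Delta\Phi^\circ=\Delta u$, and $u_1=u$ at $s=0$. Thus $u_1=u$ at $t'=0$. The gauge transform (2.10) of the lift therefore has Cauchy data $(K^\circ,Q^\circ)$, and Lemma 3.6 (ii) proves (a).

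Finally, let $(\mathcal K^\circ,\mathcal Q^\circ)$ be the Cauchy data of a solution of the dispersionless mKP hierarchy. Put
$$K^\circ=\tfrac12\big(\mathcal K^\circ+(\mathcal K^\circ)^\dagger\big),\qquad Q^\circ=\tfrac12e^{\hbar\partial_s/2}\big(\mathcal Q^\circ+(\mathcal Q^\circ)^\dagger\big).$$
By Theorem 2.2 these data define a lift, and Lemma 3.6 (ii) applies. ∎

**Remark 3.8.** Condition (d) says that, at $t'=0$, $\bar p_{N-1}$ is a unit times a function of $s$. It holds if $k=0$ is everywhere a simple root of $\mathcal P^\circ$, and also if it is everywhere a multiple root.

It fails in Example 3.4 (ii), where $\bar p_1=-x$ at $t'=0$. No lift of that solution has a genus expansion, although the corresponding dispersionless mKP solution has such a lift. The obstruction thus comes from the distinguished right factor $k-u_1$ of $Q$. This factor is the datum which the cmKP hierarchy adds to the mKP hierarchy.

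## Appendix A. Proof of Proposition 3.2

We use majorant series, in the spirit of the formal norms of [3]. We work with Taylor series at the origin. The relation $U\ll U_1$ means coefficientwise inequality, and a prime denotes $\partial_z$.

Fix $\rho>0$ and put
$$\mu_m(z)=\sum_{c\ge0}\Big|\binom mc\Big|\rho^{m-c}z^c.$$
This equals $(\rho+z)^m$ for $m\ge0$ and $(\rho-z)^m$ for $m<0$. We have $\mu_{m+l}\ll\mu_m\mu_l$ by Vandermonde's identity, and $\mu_m'=|m|\mu_{m-1}$.

For an operator $a$, define a series $M(a)$ in $\hbar,z,y$ with coefficients in $[0,\infty]$ as follows. Replace each Taylor coefficient of $a$ by its modulus, $x$ and $s$ by $z$, $t_n$ by $y^n$ ($n\ge2$), and $k^m$ by $\mu_m(z)$. Then
$$M(a\cdot b)\ll M(a)M(b),\qquad M(\partial a)\ll M(a)'\quad(\partial=\partial_x,\partial_s,\partial_k).$$
Truncation does not increase $M$.

Let $\mathcal H=\exp(\hbar\partial_z^2/2)$. For a series $f(z,y)$ with nonnegative coefficients, write $a\prec f$ if $M(a)\ll\mathcal Hf$. If $a$ is independent of $\hbar$, then $a\prec M(a)$.

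**Lemma A.1.** *If $a\prec f$ and $b\prec g$, then*
$$ab\prec fg,\qquad \hbar^{-1}[a,b]\prec2f'g',\qquad a^\pm\prec e^zf,\qquad \hbar^{-1}(a^\pm-a)\prec e^zf'.$$

*Proof.* Put $U*U_1=\sum_m\hbar^mU^{(m)}U_1^{(m)}/m!$. The Leibniz rule gives the standard identity $\mathcal H(fg)=\mathcal Hf*\mathcal Hg$. By (2.1),
$$M(ab)\ll M(a)*M(b),\qquad M(\hbar^{-1}[a,b])\ll2M(a)'*M(b)'.$$
This proves the first two claims. For the others, note that
$$M(a^\pm)\ll e^{\hbar\partial_z}M(a),\qquad M(\hbar^{-1}(a^\pm-a))\ll e^{\hbar\partial_z}M(a)',$$
and that $e^{\hbar\partial_z}U\ll e^z*U\ll\mathcal H(e^z)*U$. ∎

*The data.* Write $P^\circ=p_0(1+Y)k^N$ with $Y=\sum_{j\ge1}(p_j/p_0)k^{-j}$. Take $\rho$ so large that $M(L^\circ)$ converges near $z=0$ and $M(Y)<1$ at $z=0$. The geometric series gives
$$(P^\circ)^{-1}\prec g:=\mu_{-N}\,(1-M(Y))^{-1}M(p_0^{-1}),$$
and $g$ converges near $z=0$.

*The variable $s$.* Define a linear map $H$ by
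$$Ha=\hbar^{-1}(a^--a)+\big(\hbar^{-1}[P^\circ,a](P^\circ)^{-1}\big)^-.$$
Then $(1+\hbar H)a=(P^\circ a(P^\circ)^{-1})^-$, so (2.5) reads $(1+\hbar H)L=L$. Its solution is the Newton series
$$L|_{t'=0}=\sum_{n\ge0}e_nH^nL^\circ,\qquad e_n=\frac{s(s-\hbar)\cdots(s-(n-1)\hbar)}{n!}.$$
To see this, use $(1+\hbar H)(e_na)=e_n^-(1+\hbar H)a$ and Pascal's rule $e_n=e_n^-+\hbar e_{n-1}^-$, together with $e_n|_{s=0}=0$ for $n\ge1$.

By Lemma A.1, $a\prec f$ implies $Ha\prec\eta f'$, where $\eta=e^z(1+2M(P^\circ)'g)$. Also $ne_n=s\,e_{n-1}^-$, which gives $n!\,e_n\prec(ze^z)^n$. Therefore $L|_{t'=0}\prec f_0$ and $P^\circ\prec f_0$, where
$$f_0=M(P^\circ)+\sum_{n\ge0}\frac{(ze^z)^n}{n!}(\eta\partial_z)^nM(L^\circ).$$
The sum is $M(L^\circ)$ composed with the flow of the holomorphic vector field $\eta\partial_z$ at time $ze^z$. Hence $f_0$ converges near $z=0$.

*The variables $t'$.* Let $f(z,y)$ solve
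$$\partial_yf=(e^zf+2f')\,f'\sum_{n\ge2}n^2(yf)^{n-1},\qquad f(z,0)=f_0(z).$$
Its coefficients are nonnegative. By the Cauchy–Kovalevskaya theorem it converges near the origin.

Suppose that $L\prec f$ and $P\prec f$ modulo $y^d$. This holds for $d=1$. By (2.7) and Lemma A.1, both $\partial_nL$ and $\partial_nP$ are $\prec(f^n)'(e^zf+2f')$ modulo $y^d$. Since $M(\sum_{n\ge2}nt_n\partial_na)=y\partial_yM(a)$, we obtain
$$y\partial_yM(L),\ y\partial_yM(P)\ \ll\ \mathcal H(y\partial_yf)\pmod{y^{d+1}}.$$
By induction, $L\prec f$ and $P\prec f$.

The coefficient of $\hbar^j$ in $M(L)$ and $M(P)$ is thus majorized by $\partial_z^{2j}f/(2^jj!)$. Choose $\delta$ so that $(\delta,\delta)$ lies inside a polydisc of convergence of $f$. Then all these series converge at $z=y=\delta$. Since $\mu_m(\delta)\ge\rho^m$ and only finitely many positive powers of $k$ occur, Proposition 3.2 follows. ∎
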